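\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\fC}{\mathfrak C}
\newcommand{\B}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\J}{\mathfrak J}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\G}{{\sf G}}
\newcommand{\sH}{{\sf H}}
\newcommand{\pp}{{\sf p}}
\newcommand{\qq}{{\sf q}}
\newcommand{\rr}{{\rm r}}
\newcommand{\s}{{\rm s}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Cc}{C_{\rm c}}
\newcommand{\Ha}{L^{\infty,1}}
\newcommand{\vv}{\,\vert\,}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
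\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The symmetry problem for Fell bundles\\ over locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hahn algebra of a second countable locally compact groupoid with a Haar system is symmetric if and only if the orbits are locally closed and the isotropy groups are unimodular and symmetric. The corresponding statements hold for rigid symmetry and for hypersymmetry, which involves all Fell bundles. In particular, symmetric groupoids are amenable and symmetry is invariant under groupoid equivalence. We also give an exact criterion for each individual Fell bundle when the orbits are locally closed or the groupoid is \'etale. There are two applications to groups: symmetry is preserved by arbitrary compact extensions, and rigid symmetry does not imply hypersymmetry.
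\end{abstract}

\section{Introduction}\label{introduction}

This paper asks which locally compact groupoids have symmetric convolution algebras, with scalar coefficients or with coefficients in a Fell bundle. All groups and groupoids are Hausdorff, and all involutions are isometric.

\begin{defn}
A Banach $^*$-algebra is {\it symmetric} if all its elements of the form $b^*b$ have non-negative spectrum or, equivalently, if all its self-adjoint elements have real spectrum.
\end{defn}

Symmetry is the abstract form of Wiener's lemma. For group algebras it has been studied for more than sixty years; see \cite{LP,Lu,Po,Lo,SW} and the survey in \cite{Pa}. Very recently Omland \cite{Om} identified the symmetric discrete groups with the FC-hypercentral ones. For a Fell bundle $\C$ over a groupoid $\Xi$, the role of the $L^1$-algebra is played by the Hahn algebra $\Ha(\Xi\vv\C)$, the completion of the compactly supported sections in the $I$-norm. We use the following terminology, adapted from \cite{LP,JM,FJM,Fl1}.

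\begin{defn}\label{notions}
A locally compact group $\G$ (respectively, a locally compact groupoid $\Xi$ with a Haar system) is
\begin{enumerate}
\item[(i)] {\it symmetric} if $L^1(\G)$ (respectively, $\Ha(\Xi)$) is symmetric;
\item[(ii)] {\it rigidly symmetric} if $L^1(\G\vv\C)$ (respectively, $\Ha(\Xi\vv\C)$) is symmetric whenever $\C$ is the constant bundle defined by a $C^*$-algebra;
\item[(iii)] {\it hypersymmetric} if that algebra is symmetric for every Fell bundle $\C$.
\end{enumerate}
\end{defn}

Austad and Ortega \cite{AO} began the study of symmetric groupoids and proved that they have the weak containment property. Flores, Jaur\'e and M\u antoiu \cite{FJM} treated Fell bundles over discrete groupoids. They also proved that a locally compact group is hypersymmetric if its discretization is rigidly symmetric, and they left open the problem of finding an analogue for locally compact groupoids. Flores \cite{Fl1} reduced the case of discrete groupoids to their isotropy groups. He asked whether (hyper)symmetry passes to a locally compact groupoid from its discretization, and whether (ii) and (iii) agree for \'etale groupoids. The three sections that follow are described below.

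\subsection{The case of locally compact groupoids}

Our main result, Theorem \ref{main}, settles the groupoid problem in terms of groups. {\it A second countable locally compact groupoid has one of the properties in Definition \ref{notions} if and only if its orbits are locally closed and its isotropy groups are unimodular and have that property.} We assume nothing about local bisections, transversals or continuity of the isotropy, and the bundles need not be saturated or separable.

The condition on the orbits is the one in the Mackey--Glimm dichotomy \cite{Ra}. The theorem gives the analogue sought in \cite{FJM}, improves weak containment to amenability, and answers both questions of \cite{Fl1} for second countable groupoids. It also shows that two statements about transformation groupoids in \cite{AO,FJM} need a further hypothesis (Remark \ref{correction}).

The positive half of the proof avoids the disintegration theory for groupoids, which was the obstacle pointed out in \cite{FJM}. We localize a simple module on one orbit and then work in a linking algebra. The $C^*$-algebraic models for this step are \cite{MRW,IW,SiW}, and the use of corners in symmetry questions goes back to Leptin and Poguntke.

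For the negative half we construct a non-negative element that violates Pt\'ak's inequality. Its pattern comes from Kakutani's weighted shift, a limit of nilpotent operators with non-zero spectral radius \cite{Ri}. The construction repeatedly squares a norm by inserting a new element between two copies of an old one. This device also drives Omland's proof \cite{Om}. There the new element is supplied by infinite conjugacy classes; here it is supplied by the recurrence of an orbit. A related result of Tessera \cite{Te} says that the algebra of all matrices with bounded row and column sums is not inverse-closed in $\mathbb B(\ell^2)$.

\subsection{The case of a single bundle over an \'etale groupoid}

A particular bundle may have a symmetric algebra even though the groupoid is not symmetric. Theorem \ref{etale} decides this for every Fell bundle over an \'etale groupoid, without countability assumptions: {\it the Hahn algebra is symmetric if and only if the isotropy algebras are symmetric and each irreducible $^*$-representation is carried by the points of one orbit.} The proof adapts a construction of Glimm \cite{Gl}. Example \ref{weyl} shows that this criterion fails outside the \'etale setting. We have no criterion for a single bundle over a non-\'etale groupoid whose orbits are not all locally closed.

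\subsection{The case of locally compact groups}

We do not classify the symmetric locally compact groups, but our methods give two results about them. Leptin and Poguntke \cite{LP} proved that symmetry is preserved by semidirect products with compact groups, and Ludwig \cite{Lu} treated compact extensions of nilpotent groups. Theorem \ref{cocompact} shows, for second countable groups, that {\it all three properties pass to a group from any cocompact closed subgroup whose coset space has an invariant measure}. Finally, \cite{FJM} raises the question whether rigid symmetry and hypersymmetry coincide for locally compact groups. Proposition \ref{axb} shows that they do not.

\section{The case of locally compact groupoids}\label{lcgroupoids}

\subsection{Hahn algebras and the main results}

In this section $\Xi$ is a second countable locally compact groupoid with unit space $U$, range map $\rr$ and source map $\s$. We write $\Xi^u=\rr^{-1}(u)$, $\Xi_u=\s^{-1}(u)$ and $\Xi_u^u=\Xi^u\cap\Xi_u$, and $\Xi|_M$ is the reduction to an invariant set $M$. We fix a left Haar system $\{\lambda^u\}$ and denote by $\lambda_u$ the image of $\lambda^u$ under inversion. The maps $\rr,\s$ are then open.

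Fell bundles $\C=\bigsqcup_x\fC_x$ are upper semicontinuous, as in \cite{MW}, but need not be saturated or separable. Their operations are written $ab$ and $a^*$, and their restrictions keep the name $\C$. Over a group the norm is automatically continuous, because $\norm a^2=\norm{a^*a}$. A continuous section passes through every element of $\C$, and compactly supported continuous sections over closed subsets extend to $\Xi$ \cite[Appendix A]{MW}. On $\Cc(\Xi\vv\C)$ we have the operations
$$
(\Phi\Psi)(x)=\int\Phi(y)\Psi(y^{-1}x)\,d\lambda^{\rr(x)}(y),\qquad\Phi^*(x)=\Phi(x^{-1})^*,
$$
and two submultiplicative norms, exchanged by the involution:
$$
\norm\Phi_\rr=\sup_u\int\norm{\Phi(x)}\,d\lambda^u(x),\qquad\norm\Phi_\s=\sup_u\int\norm{\Phi(x)}\,d\lambda_u(x).
$$
We call these integrals the {\it row} and {\it column integrals} of $\Phi$. They are upper semicontinuous in $u$. The {\it Hahn algebra} $\Ha(\Xi\vv\C)$ is the completion for $\norm\Phi=\max\{\norm\Phi_\rr,\norm\Phi_\s\}$. In it one has
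\begin{equation}\label{schur}
\norm{\Phi^*\Phi}\le\norm\Phi_\rr\norm\Phi_\s.
\end{equation}
For a unimodular group $\sH$ the Hahn algebra is $L^1(\sH\vv\C)$. When applied to groups, the terms of Definition \ref{notions} always refer to $L^1$-algebras.

\begin{thm}\label{main}
The groupoid $\Xi$ is symmetric (respectively rigidly symmetric, hypersymmetric) if and only if
\begin{enumerate}
\item[(a)] every orbit is locally closed in $U$, and
\item[(b)] every isotropy group is unimodular and symmetric (respectively rigidly symmetric, hypersymmetric).
\end{enumerate}
\end{thm}

It will be deduced from the next two results.

\begin{thm}\label{reduction}
Suppose that the orbits of $\,\Xi$ are locally closed, and let $\C$ be a Fell bundle over $\Xi$. Then $\Ha(\Xi\vv\C)$ is symmetric if and only if $\Ha(\Xi_u^u\vv\C)$ is symmetric for every $u\in U$.
\end{thm}

\begin{thm}\label{recurrent}
If some orbit of $\,\Xi$ is not locally closed, then $\Ha(\Xi)$ is not symmetric.
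\end{thm}

\subsection{Simple modules and corners}

Symmetry passes to closed $^*$-subalgebras and to quotients \cite[Th.\,11.4.2]{Pa}. In a symmetric algebra the spectral radius satisfies Pt\'ak's inequality $\rho(b)^2\le\rho(b^*b)$ \cite{Pt}.

A module $\E\ne0$ over a Banach $^*$-algebra $\B$ is {\it simple} if $\B\eta=\E$ for every $\eta\ne0$. A quotient norm turns it into a contractive Banach module. Multipliers of $\B$ act on it by $m(b\eta)=(mb)\eta$. We call $\E$ {\it unitarizable} if it has a non-zero positive semidefinite Hermitian form satisfying $[b\xi,\eta]=[\xi,b^*\eta]$. Such a form is definite, since its null space is a submodule.

\begin{lem}\label{leptin}
\begin{enumerate}
\item[(i)] If $\B$ is symmetric, every simple module embeds as a submodule in a $^*$-representation on a Hilbert space.
\item[(ii)] If every simple $\B$-module is unitarizable, $\B$ is symmetric.
\item[(iii)] A simple module $\E$ is unitarizable if $\J\E\ne0$ for some symmetric closed $^*$-ideal $\J$.
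\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Leptin's theorem \cite{Le}; see \cite[Lemma 3.13]{FJM}.

(ii) Let $z\notin\R$ lie in the spectrum of $b=b^*$. After replacing $z$ by $\bar z$ if necessary, $b-z$ belongs to a maximal left ideal of the unitization. The quotient is a simple $\B$-module on which $b$ has the eigenvalue $z$, so it is not unitarizable.

(iii) The submodule $\{\eta\mid\J\eta=0\}$ is zero, so $\E$ is a simple $\J$-module. The inner product given by (i) satisfies $\ip{bj\xi}\eta=\ip\xi{j^*b^*\eta}=\ip{j\xi}{b^*\eta}$ for $b\in\B$ and $j\in\J$.
\end{proof}

We say that an element of $\B$ is {\it positive} if all $^*$-representations of $\B$ send it to positive operators. These elements form a closed cone.

\begin{lem}\label{corner}
Let $\qq$ be a self-adjoint idempotent bounded multiplier of a Banach $^*$-algebra $\fL$. Suppose that $\qq\fL\qq$ is symmetric and that $x^*x$ is positive in $\qq\fL\qq$ for all $x\in\fL\qq$. Then the ideal $\J=\overline{\rm span}\,\fL\qq\fL$ is symmetric.
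\end{lem}

\begin{proof}
Let $\E$ be a simple $\J$-module. Both $\fL$ and $\qq$ act on $\E$ as multipliers, and $\qq\E\ne0$. For $0\ne\eta\in\qq\E$ we have $\fL\qq\eta=\E$, so $\qq\E$ is a simple $\qq\fL\qq$-module. Embed it in a $^*$-representation, fix $\eta$, and put
$$
[x\eta,y\eta]=\ip{y^*x\eta}\eta,\qquad x,y\in\fL\qq.
$$
The right side is Hermitian in $x,y$ and vanishes if $x\eta=0$, so the form is well defined. It is invariant and non-zero, and it is positive by hypothesis.
\end{proof}

The required positivity will come from the following standard fact, valid over any groupoid.

\begin{lem}\label{matrix}
Let $\pi$ be a $^*$-representation of the restriction of $\,\C$ to $\Xi_u^u$. If $x_1,\dots,x_n\in\Xi_u$ have the same range and $c_i\in\fC_{x_i}$, the operator matrix $[\pi(c_i^*c_j)]$ is positive.
\end{lem}

\begin{proof}
Put $t=\sum_kc_kc_k^*$ and $d_k=(t+\epsilon)^{-1/2}c_k$. The matrix with entries
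$$
\sum_k\pi(d_k^*c_i)^*\pi(d_k^*c_j)=\pi\big(c_i^*\,t(t+\epsilon)^{-1}c_j\big)
$$
is positive. Since $c_jc_j^*\le t$, we have $t(t+\epsilon)^{-1}c_j\to c_j$ as $\epsilon\to0$.
\end{proof}

\subsection{Transitive groupoids}

For later use with non-unimodular groups, we allow a continuous homomorphism $\delta:\Xi\to(0,\infty)$. Let $\Ha_\delta(\Xi\vv\C)$ be the Banach $^*$-algebra defined by the norm $\max\{\norm{\delta^{-1/2}\Phi}_\rr,\norm{\delta^{1/2}\Phi}_\s\}$. If $\sH$ is a group with modular function $\Delta$, multiplication by $\Delta^{-1/2}$ is an isometric $^*$-isomorphism
\begin{equation}\label{modular}
\Ha_\Delta(\sH\vv\C)\cong L^1(\sH\vv\C).
\end{equation}

Fix $u\in U$, and put $P=\Xi_u$ and $\sH=\Xi_u^u$, with left Haar measure $dh$. The group $\sH$ acts freely and properly on the right of $P$ and preserves $\lambda_u$. For $p\in\Cc(P)^+$ set
\begin{equation}\label{flat}
|p|=\int p\,d\lambda_u,\qquad p^\flat(x)=\int_\sH p(xh)\,dh.
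\end{equation}
The function $p^\flat$ is bounded and continuous on $P$. It depends only on $\rr(x)$, so we also regard it as a function on the orbit of $u$. Given a compact $Q\subset P$, there is a $p$, supported in any prescribed neighborhood of $Q$, with $p^\flat\le1$ and $p^\flat=1$ on $Q$. Indeed, choose $p_0$ with $p_0^\flat\ge1$ on $Q$ and divide it by $\max\{1,p_0^\flat\}$.

\begin{prop}\label{transitive}
If $\,\Xi$ is transitive, then $\B=\Ha_\delta(\Xi\vv\C)$ is symmetric if and only if $\B_u=\Ha_\delta(\Xi_u^u\vv\C)$ is symmetric for every $u\in U$.
\end{prop}

\begin{proof}
Fix $u$. By second countability, $\rr:P\to U$ is open \cite[Sect.\,2]{MRW}. Add to $U$ an isolated point $\star$, and pull back $\Xi$, $\C$ and $\delta$ along the map $U\sqcup\{\star\}\to U$ which fixes $U$ and sends $\star$ to $u$. The resulting linking groupoid is the disjoint union of copies of $\Xi$, $P$, $P^{-1}$ and $\sH$. It has the following Haar system. At $\star$ take the sum of $\lambda^u$ and $dh$. At $v\in U$ take the sum of $\lambda^v$ and the image of $dh$ under $h\mapsto xh$, where $x\in P$ has range $v$. Continuity follows from the openness of $\rr|_P$.

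Let $\fL$ be the corresponding $\Ha_\delta$-algebra, and let $\pp,\qq$ be the multipliers given by the characteristic functions of $U$ and $\{\star\}$. Then $\pp\fL\pp=\B$, $\qq\fL\qq=\B_u$, and $X_u=\Cc(P\vv\C)$ is dense in $\pp\fL\qq$. For $\xi,\eta\in X_u$ and $\varphi\in\Cc(\sH\vv\C)$,
\begin{gather*}
(\xi\varphi)(y)=\int_\sH\xi(yh)\varphi(h^{-1})\,dh,\qquad(\xi^*\eta)(h)=\int_P\xi(x)^*\eta(xh)\,d\lambda_u(x),\\
(\xi\eta^*)(xy^{-1})=\int_\sH\xi(xh)\eta(yh)^*\,dh.
\end{gather*}
Since $x^*x=(\pp x)^*(\pp x)+(\qq x)^*(\qq x)$, the positivity hypothesis of Lemma \ref{corner} need only be checked on $X_u^*$ for $\pp$, and on $X_u$ for $\qq$.

\smallskip
{\it Step 1: if $\B$ is symmetric, so is $\B_u$.} Let $a\in\fC_u$ be positive and choose $c\in X_u$ with $c(u)=a^{1/2}$. Let $b\in\Cc(P)^+$ be supported near $u$, with $\iint b(x)b(xh^{-1})\,d\lambda_u(x)\,dh=1$, and put $\zeta(x)=b(x)c(x)$. Then
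$$
(\xi\zeta^*\zeta)(y)=\iint b(x)b(xh^{-1})\,\xi(yh)c(x)^*c(xh^{-1})\,d\lambda_u(x)\,dh.
$$
The function $\norm{\xi(yh)c(x)^*c(xh^{-1})-\xi(y)a}$ is upper semicontinuous and vanishes for $x=h=u$. Hence, as $\supp b$ shrinks, $\xi\zeta^*\zeta$ tends to $\xi(\cdot)a$ uniformly, with supports in a fixed compact set.

Letting $a$ run through an approximate unit, we see that $\xi$ is a limit in $\fL$ of elements $\xi\zeta^*\zeta$. Therefore $\xi\xi^*=\lim(\xi\zeta^*)(\xi\zeta^*)^*$ is positive in $\B$. In the same way each $\varphi\in\Cc(\sH\vv\C)$ is a limit of elements $\varphi\zeta^*\zeta$, so $\B_u\subset\overline{\rm span}\,\fL\pp\fL$. Now apply Lemma \ref{corner} to $\pp$.

\smallskip
{\it Step 2: if $\B_u$ is symmetric, so is the closed $^*$-ideal $\J_u=\overline{\rm span}\,X_uX_u^*$ of $\B$.} By Lemma \ref{corner} it is enough to show that $\xi^*\xi$ is positive in $\B_u$. A $^*$-representation $\Pi$ of $\B_u$ is continuous for the inductive limit topology on $\Cc(\sH\vv\C)$. By disintegration over groups \cite[VIII.13]{FD}, it has the form $\Pi(\varphi)=\int\pi(\varphi(h))\Delta(h)^{-1/2}dh$, where $\pi$ is a $^*$-representation of the bundle over $\sH$.

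Choose $p$ with $p^\flat=1$ on $\supp\xi$. For continuous $F$ supported in $\supp\xi$, the invariance of $\lambda_u$ gives
$$
\int F\,d\lambda_u=\int_Pp(x)\int_\sH F(xk)\Delta(k)^{-1}dk\,d\lambda_u(x).
$$
Consequently, for any vector $w$,
$$
\ip{\Pi(\xi^*\xi)w}w=\int_Pp(x)\iint\big\langle\pi\big(\xi(xk)^*\xi(xl)\big)w,w\big\rangle\,\Delta(kl)^{-1/2}\,dk\,dl\,d\lambda_u(x).
$$
The kernel in $(k,l)$ is continuous and compactly supported, and it is positive definite by Lemma \ref{matrix}. So the integral is non-negative.

\smallskip
{\it Step 3: the ideals $\J_u$, $u\in U$, span a dense subspace of $\B$.} Let $M$ be the span of all the sets $X_uX_u^*$. For $F\in\Cc(\Xi)$, approximate $F(xy^{-1})$ uniformly on $\supp\xi\times\supp\eta$ by finite sums of products $F_1(x)F_2(y)$. The formula for $\xi\eta^*$ then shows that the pointwise product $F\cdot(\xi\eta^*)$ lies in $\overline M$.

Next, if $z\in\Xi$ and $u=\s(z)$, then $(\xi\eta^*)(z)=\int\xi(zh)\eta(h)^*dh$. By concentrating $\eta$ near $u$ we approximate $\xi(z)a$ for any $a\in\fC_u$. Thus the values of $M$ at $z$ are dense in $\fC_z$. By upper semicontinuity, every $\Phi\in\Cc(\Xi\vv\C)$ is, near each point, within $\epsilon$ of a member of $M$. A partition of unity supported in a fixed compact neighborhood of $\supp\Phi$ gives $\Phi\in\overline M$.

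\smallskip
If all the $\B_u$ are symmetric, then some symmetric ideal $\J_u$ acts non-trivially on any given simple $\B$-module. Lemma \ref{leptin} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

For an open invariant $V\subset U$, the algebra $\J(V)=\Ha(\Xi|_V\vv\C)$ is isometrically a closed $^*$-ideal of $\Ha(\Xi\vv\C)$.

\begin{lem}\label{exact}
Let $F=U\setminus V$. Restriction induces an isometric $^*$-isomorphism
$$
\Ha(\Xi\vv\C)/\J(V)\cong\Ha(\Xi|_F\vv\C).
$$
\end{lem}

\begin{proof}
Restriction is contractive, annihilates $\J(V)$ and has dense range. It remains to show that the distance from $\Phi\in\Cc(\Xi\vv\C)$ to $\J(V)$ is at most the norm $\kappa$ of its restriction. The row and column integrals of $\Phi$ are less than $\kappa+\epsilon$ on an open set $\Omega\supset F$. Take a continuous $\phi:U\to[0,1]$ which equals $1$ near $F$ and vanishes off $\Omega$. Then $\Psi=(\phi\circ\rr)(\phi\circ\s)\Phi$ has norm at most $\kappa+\epsilon$, and $\Phi-\Psi\in\Cc(\Xi|_V\vv\C)$.
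\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
For each orbit $O$, the algebra $\Ha(\Xi|_O\vv\C)$ is a closed $^*$-ideal in a quotient of $\Ha(\Xi\vv\C)$. With Proposition \ref{transitive}, this proves necessity.

For sufficiency, let $\E$ be a simple module. Let $V_0$ be the union of the open invariant sets $V$ with $\J(V)\E=0$. A partition of unity on $U$ shows that $\J(V_0)\E=0$. By Lemma \ref{exact} we may replace $U$ by $U\setminus V_0$, and so assume that $\J(V)\E=\E$ for every non-empty open invariant $V$.

Two such sets must meet, because $\J(V)\J(V')=0$ when they are disjoint. Saturations of open sets are open, so each such $V$ is dense. Baire's theorem, applied to the saturations of the non-empty members of a countable base, yields a dense orbit $O$. Being locally closed, $O$ is open. The ideal $\J(O)$ is symmetric by Proposition \ref{transitive} and acts non-trivially on $\E$. Now apply Lemma \ref{leptin}.
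\end{proof}

\subsection{Proof of Theorem \ref{recurrent}}

Let $O=\rr(P)$, with $P=\Xi_u$, be an orbit which is not locally closed. By Lemma \ref{exact} we may assume that $O$ is dense in $U$. It is then not open, and this will be used in the following form:
\begin{equation}\label{escape}
V\cap O\not\subset\rr(Q)\quad\text{for every open }V\ne\emptyset\text{ and every compact }Q\subset P.
\end{equation}
Indeed, otherwise $V\subset\overline{V\cap O}\subset\rr(Q)\subset O$, and $O$, being the saturation of $V$, would be open.

For $f\in\Cc(\Xi)^+$ and a bounded Borel function $\phi$ on $U$, put
$$
(T_f\phi)(v)=\int f(x)\phi(\s(x))\,d\lambda^v(x).
$$
Then $T_{fg}=T_fT_g$, where $fg$ is the convolution, and $\norm f_\rr=\max T_f1$. We keep the notation \eqref{flat}.

\begin{lem}\label{kernel}
Let $W\subset U$ be open and let $L=\rr(Q)$, with $Q\subset P$ compact. Let $p,q\in\Cc(P)^+$ and $\theta>0$ satisfy
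$$
p^\flat=1\text{ on }L,\qquad q^\flat\le1,\qquad\rr(\supp q)\subset W,\qquad|p|<\theta|q|.
$$
Then there is $f\in\Cc(\Xi)^+$ with $\norm f_\rr\le1$, $\norm f_\s\le\theta$, and $T_f1_W=1$ on $L$.
\end{lem}

\begin{proof}
Define a function on $\Xi|_O$ by
$$
k(xy^{-1})=\frac1{|q|}\int_\sH p(xh)q(yh)\,dh,\qquad x,y\in P.
$$
It vanishes unless the source lies in $W$. Its row integral at $\rr(x)$ is $\int k(xy^{-1})\,d\lambda_u(y)=p^\flat(x)$. Its column integral at $\rr(y)$ is $\int k(xy^{-1})\,d\lambda_u(x)=q^\flat(y)|p|/|q|<\theta$.

The function $k$ need not be continuous on $\Xi|_O$. However, $(x,y)\mapsto xy^{-1}$ is a proper continuous surjection from $Q\times P$ onto the closed set $\rr^{-1}(L)$, and hence a quotient map. So the restriction of $k$ to $\rr^{-1}(L)$ is continuous. Its support lies in the compact set $(\supp p)(\supp q)^{-1}$. Extend this restriction to $k_1\in\Cc(\Xi)^+$ and divide by $\max\{1,(T_{k_1}1)\circ\rr\}$. We get $k_2\in\Cc(\Xi)^+$ with $\norm{k_2}_\rr\le1$ and $k_2=k$ on $\rr^{-1}(L)$.

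Let continuous functions $\phi_n:U\to[0,1]$ decrease to $1_L$, and put $f_n=(\phi_n\circ\rr)k_2$. The column integrals of $f_n$ form a decreasing sequence in $\Cc(U)$. Its pointwise limit is zero off $O$ and less than $\theta$ on $O$. By compactness, $\norm{f_n}_\s\le\theta$ for some $n$, and this $f_n$ has all the required properties.
\end{proof}

The next lemma is the central step.

\begin{lem}\label{doubling}
For every non-zero $w\in\Cc(\Xi)^+$ and every $\epsilon>0$ there is $f\in\Cc(\Xi)^+$ such that
$$
\norm f_\rr\le1,\qquad\norm f_\s\le\epsilon,\qquad\norm{wfw}_\rr\ge\tfrac14\norm w_\rr^2.
$$
\end{lem}

\begin{proof}
For compact $K\subset\Xi$ and $v\in U$ write $K[v]=\s(K\cap\Xi^v)$. If $v=\rr(x)$ with $x\in P$, this is the range of the compact set $(K\cap\Xi^v)^{-1}x\subset P$.

Put $W=\{T_w1>\frac12\norm w_\rr\}$ and fix $v_0\in W$. Every point of $(\supp w)[v_0]$ is the range of an arrow with source in $W$. So there is $g_0\in\Cc(\Xi)^+$ with $\s(\supp g_0)\subset W$ and $T_{g_0}1>1$ on $(\supp w)[v_0]$. Let $g$ be $g_0$ divided by $\max\{1,(T_{g_0}1)\circ\rr\}$. Then $\norm g_\rr\le1$, and $T_g1=1$ on a neighborhood of $(\supp w)[v_0]$. By compactness, this neighborhood contains $(\supp w)[v]$ for all $v$ in an open set $V$ with $v_0\in V\subset W$. Thus
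\begin{equation}\label{onV}
T_{wg}1=T_w1>\tfrac12\norm w_\rr\quad\text{on }V.
\end{equation}
The compact set $K=(\supp w)(\supp g)$ contains $\supp(wg)$, and $\s(K)\subset W$. Put $\theta=\epsilon/\norm g_\s$ and
$$
\mathcal Q=\{q\in\Cc(P)^+\mid q^\flat\le1,\ \rr(\supp q)\subset W\},\qquad m=\sup_{q\in\mathcal Q}|q|\in(0,\infty].
$$
We claim that there are $v\in V\cap O$, $p\in\Cc(P)^+$ and $q\in\mathcal Q$ with $p^\flat=1$ on $K[v]$ and $|p|<\theta|q|$.

If $m=\infty$, choose $v$ and $p$ first and then take $|q|$ large. If $m<\infty$, first choose $q\in\mathcal Q$ with $m-|q|<\theta|q|$. By \eqref{escape} there is $v\in V\cap O$ outside $\rr(K\supp q)$, and then $K[v]\subset W\setminus\rr(\supp q)$. Choose $p$ with $\rr(\supp p)$ in this open set, $p^\flat\le1$, and $p^\flat=1$ on $K[v]$. Then $p+q\in\mathcal Q$, so $|p|\le m-|q|<\theta|q|$. This proves the claim.

Let $f_0$ be given by Lemma \ref{kernel} for $L=K[v]$, and set $f=gf_0$. Then $\norm f_\rr\le1$ and $\norm f_\s\le\epsilon$. Since $T_w1\ge\frac12\norm w_\rr1_W$, \eqref{onV} gives
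$$
(T_{wfw}1)(v)\ge\tfrac12\norm w_\rr\,(T_{wg}T_{f_0}1_W)(v)=\tfrac12\norm w_\rr\,(T_{wg}1)(v)\ge\tfrac14\norm w_\rr^2.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{recurrent}]
Fix $0<\epsilon<2^{-8}$. Apply Lemma \ref{doubling} to any non-zero $w$. The resulting function $f_1$ has $\norm{f_1}_\rr\ge\frac14$, by submultiplicativity. Put $w_1=f_1$. Given $w_k$, let $f_{k+1}$ be provided by the lemma for $w_k$, and put $w_{k+1}=w_kf_{k+1}w_k$. By induction, $\norm{w_k}_\rr\ge4^{1-2^k}$. The element
$$
a=\sum_{k\ge1}2^{-k}f_k\in\Ha(\Xi)
$$
satisfies $\norm a_\rr\le1$ and $\norm a_\s\le\epsilon$. Hence $\rho(a^*a)\le\epsilon$, by \eqref{schur}.

The word $w_k$ has length $2^k-1$ and contains $f_j$ exactly $2^{k-j}$ times, for $j\le k$. Its coefficient in the expansion of $a^{2^k-1}$ is $\prod_{j\le k}2^{-j2^{k-j}}\ge4^{-2^k}$. All terms in that expansion are non-negative functions. Therefore $\norm{a^{2^k-1}}\ge16^{-2^k}$ for every $k$, and $\rho(a)^2\ge2^{-8}>\rho(a^*a)$. So Pt\'ak's inequality fails.
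\end{proof}

\subsection{Proof of Theorem \ref{main}}

To pass hypersymmetry to an isotropy group, we must produce enough bundles over $\Xi$. Actions can be induced, so we first reduce to actions. The kernels in the next proof are those of Abadie \cite{Ab}.

\begin{lem}\label{actions}
Let $\sH$ be a unimodular group. If $L^1_\alpha(\sH,\A)$ is symmetric for every $C^*$-dynamical system $(\A,\alpha,\sH)$, then $\sH$ is hypersymmetric.
\end{lem}

\begin{proof}
Let $\D=\bigsqcup_t\mathfrak D_t$ be a Fell bundle over $\sH$. Represent it on a Hilbert space $\h$, isometrically on the fibres \cite[VIII.16]{FD}. For $\zeta\in\Cc(\sH\vv\D)$ define $S_\zeta:\h\to L^2(\sH,\h)$ by $(S_\zeta w)(x)=\zeta(x)w$. Then $S_\zeta^*S_\zeta=\int\zeta(x)^*\zeta(x)\,dx$, and these elements are dense in the positive cone of $\mathfrak D_e$.

Let $R$ be the right regular representation on $L^2(\sH,\h)$ and put $\alpha_t={\rm Ad}\,R_t$. The operator $\alpha_t(S_\eta S_\zeta^*)$ has kernel $\eta(xt)\zeta(yt)^*\in\mathfrak D_{xy^{-1}}$, so it is norm continuous in $t$. For $d\in\mathfrak D_t$ we have
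\begin{equation}\label{continuity}
S_\eta\,d\,S_\zeta^*R_t^{-1}=S_\eta S_{\zeta_d}^*,\qquad\text{where }\zeta_d(x)=\zeta(xt)d^*\in\mathfrak D_x,
\end{equation}
and this operator is norm continuous in $d\in\D$. Amplify $R$ and $\alpha$ to $L^2(\sH,\h)\otimes\ell^2$, and let $\A$ be the $C^*$-algebra of all operators with norm continuous $\alpha$-orbit.

Let $\Phi\in L^1(\sH\vv\D)$ be self-adjoint. Choose $\zeta_n$ such that the elements $a_n=S_{\zeta_n}^*S_{\zeta_n}$ are contractions and $a_n\Phi a_n\to\Phi$. Let $S$ be the column with entries $2^{-n}S_{\zeta_n}$. Write its polar decomposition as $S=Va^{1/2}$, where $a=\sum4^{-n}a_n$. The closure $\B'$ of $a^{1/2}\Cc(\sH\vv\D)a^{1/2}$ is a $^*$-subalgebra of $L^1(\sH\vv\D)$. It contains $\Phi$, since $a_n\le4^na$. For $\Psi=a^{1/2}\Psi_0a^{1/2}$, with $\Psi_0\in\Cc(\sH\vv\D)$, put
$$
\Theta(\Psi)(t)=V\Psi(t)V^*R_t^{-1}=S\Psi_0(t)S^*R_t^{-1}.
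$$
By \eqref{continuity}, $\Theta(\Psi)\in\Cc(\sH,\A)$. The projection $V^*V$ is a two-sided unit for each $\Psi(t)$, so $\Theta$ extends to an isometric $^*$-morphism $\B'\to L^1_\alpha(\sH,\A)$. Thus $\B'$ is symmetric and $\Phi$ has real spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Theorem \ref{reduction}, applied to the trivial line bundle, to constant bundles, or to all bundles.

Conversely, each of the three properties implies symmetry, so (a) holds by Theorem \ref{recurrent}. Let $\sH=\Xi_u^u$. By Theorem \ref{reduction}, $\Ha(\sH)$ is symmetric, so its character $\varphi\mapsto\int\varphi\,dh$ preserves the involution. This means that $dh$ is invariant under inversion, so $\sH$ is unimodular. Theorem \ref{reduction} now gives (b) for symmetry and for rigid symmetry.

Suppose that $\Xi$ is hypersymmetric, and let $(\A,\alpha,\sH)$ be a $C^*$-dynamical system. Let $O$ be the orbit of $u$. Since $\rr:P\to O$ is open, $(x,y)\mapsto xy^{-1}$ identifies $(P\times P)/\sH$ with $\Xi|_O$. The quotient of $P\times\A\times P$ by the relation $(xh,a,yh)\sim(x,\alpha_h(a),y)$ is a Fell bundle over $\Xi|_O$, with
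$$
[x,a,y][y,b,z]=[x,ab,z],\qquad[x,a,y]^*=[y,a^*,x].
$$
The map $(a,h)\mapsto[u,a,h^{-1}]$ identifies the bundle of the action $\alpha$ with its restriction to $\sH$.

Extend this bundle to $\Xi$ by zero fibres. Its compactly supported continuous sections, extended by zero, have upper semicontinuous norms on $\Xi$. They therefore define an upper semicontinuous Banach bundle $\C$, whose involution is continuous. Multiplication is continuous at points outside $\Xi|_O$, because elements tending to a zero fibre have norms tending to zero. At a composable pair $(x_0,y_0)$ in $\Xi|_O$, take such sections with $\Phi(x_0)\Psi(y_0)=\Upsilon(x_0y_0)$. Then $\norm{\Phi(x)\Psi(y)-\Upsilon(xy)}$ tends to zero along $\Xi|_O$ and vanishes off it, which again gives continuity.

So $\C$ is a Fell bundle over $\Xi$. By Theorem \ref{reduction}, $L^1_\alpha(\sH,\A)$ is symmetric, and Lemma \ref{actions} applies.
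\end{proof}

\subsection{Some consequences}

The orbits are locally closed exactly when the orbit space is $T_0$ \cite{Ra}.

\begin{cor}\label{consequences}
\begin{enumerate}
\item[(i)] If $\,\Xi$ is symmetric, it is amenable.
\item[(ii)] The three properties are independent of the Haar system and invariant under equivalence of groupoids.
\item[(iii)] If each isotropy group is abelian or compact, all three properties are equivalent to $C^*(\Xi)$ being of type I.
\item[(iv)] Suppose that each isotropy group is unimodular and has a rigidly symmetric discretization. Then $\Xi$ is hypersymmetric if and only if its orbits are locally closed.
\item[(v)] If $\,\Xi$ is \'etale, rigid symmetry and hypersymmetry coincide.
\end{enumerate}
\end{cor}

\begin{proof}
In each case we combine Theorem \ref{main} with known facts.

(i) Symmetric groups are amenable \cite{SW}. A groupoid with $T_0$ orbit space and amenable isotropy groups is amenable \cite[Th.\,9.86]{Wi}.

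(ii) Equivalent groupoids have homeomorphic orbit spaces and isomorphic isotropy groups over corresponding orbits.

(iii) Abelian and compact groups are unimodular and hypersymmetric \cite{FJM,Fl2}. For such isotropy, $C^*(\Xi)$ is of type I if and only if the orbit space is $T_0$ \cite[Th.\,7.1]{Cl}.

(iv) The isotropy groups are hypersymmetric by \cite[Th.\,3.3]{FJM}.

(v) The two notions coincide for discrete groups \cite{JM}.
\end{proof}

\begin{rem}\label{correction}
The groupoids of an irrational rotation and of an irrational linear flow on $\T^2$ are not symmetric. Their discretizations are principal, hence hypersymmetric. So the first question in \cite{Fl1} has a negative answer, while (v) answers the second positively.

The rotation also contradicts \cite[Cor.\,2.7]{FJM} and the assertion in \cite{AO} that transformation groupoids of abelian groups are symmetric (we refer to the arXiv versions). The algebra $\ell^1_\alpha(\Z,C(\T))$ is indeed symmetric. However, its natural map into the Hahn algebra, treated as a quotient map in \cite[Ex.\,2.6]{FJM}, only has dense range.
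\end{rem}

\section{The case of a single bundle over an \'etale groupoid}

\subsection{The main result for \'etale groupoids}

Now let $\Xi$ be any locally compact \'etale groupoid, with the counting measures, and put $\B=\Ha(\Xi\vv\C)$. Elements of $\B$ are sections of $\C$. Let $\cN\subset\B$ consist of the $C_0$-sections over open bisections, extended by zero. This set is closed under products and adjoints, and its span is dense. On $\cN$ the Hahn norm is the supremum norm. It contains the $C^*$-algebra $\mathfrak A=C_0(U\vv\C)$, which embeds in the enveloping $C^*$-algebra of $\B$, as the regular representations show.

Functions in $C_0(U)$ are multipliers of $\B$ and commute with $\mathfrak A$. Let $\E$ be a simple module or the space of an irreducible $^*$-representation, and put
$$
\E_u=\{\eta\in\E\mid\phi\eta=\phi(u)\eta\ \text{ for all }\phi\in C_0(U)\}.
$$
We call $\E$ {\it atomic} if some $\E_u$ is non-zero. Lemma \ref{local} will show that $\E$ is then the closed span of the spaces $\E_v$, with $v$ in the orbit of $u$.

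\begin{thm}\label{etale}
Let $\C$ be a Fell bundle over the \'etale groupoid $\Xi$. Then $\B=\Ha(\Xi\vv\C)$ is symmetric if and only if
\begin{enumerate}
\item[(a)] every irreducible $^*$-representation of $\B$ is atomic, and
\item[(b)] $\ell^1(\Xi_u^u\vv\C)$ is symmetric for every $u\in U$.
\end{enumerate}
\end{thm}

Every $c\in\fC_x$ has a {\it lift}, by which we mean a compactly supported $n\in\cN$ with $n(x)=c$ and $\norm n=\norm c$. To obtain one for $c\ne0$, take any compactly supported $n_0\in\cN$ through $c$ and multiply it on the right by $\gamma(n_0^*n_0)$, where $\gamma(t)=\min\{1,\norm ct^{-1/2}\}$.

\begin{lem}\label{local}
For $\eta\in\E_u$ and $\Phi\in\B$ one has $\norm{\Phi\eta}\le\sum_{x\in\Xi_u}\norm{\Phi(x)}\norm\eta$. Each $c\in\fC_x$ defines, through any of its lifts, an operator $\E_{\s(x)}\to\E_{\rr(x)}$, and $\Phi\eta=\sum_{x\in\Xi_u}\Phi(x)\eta$.
\end{lem}

\begin{proof}
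Suppose that $\Phi\in\Cc(\Xi\vv\C)$ vanishes on $\Xi_u$. Its support is covered by finitely many bisections. So $\norm{\Phi\phi}\to0$ when $0\le\phi\le1$, $\phi(u)=1$ and $\supp\phi$ shrinks to $u$. Hence $\Phi\eta=\Phi\phi\eta=0$.

A general $\Phi\in\Cc(\Xi\vv\C)$ agrees on $\Xi_u$ with a finite sum of lifts of its values. This gives the estimate and the formula, which extend to $\B$ by density. If $n$ lifts $c\in\fC_x$, with $x\in\Xi_u$, then $\phi n-\phi(\rr(x))n$ vanishes on $\Xi_u$. So $n\eta\in\E_{\rr(x)}$.
\end{proof}

\subsection{Glimm sequences}

For $n\in\cN$ put $R(n)=\{\rr(x)\mid n(x)\ne0\}$.

\begin{defn}
A {\it Glimm sequence} consists of non-zero contractions $v_{k,0},v_{k,1}\in\cN$, $k\ge1$, such that
$$
v_{k,0}^*v_{k,0}=v_{k,1}^*v_{k,1}=:h_k,\qquad h_kv_{k+1,i}=v_{k+1,i},\qquad R(v_{k,0})\cap R(v_{k,1})=\emptyset.
$$
\end{defn}

For $\sigma\in\{0,1\}^n$ put $v_\sigma=v_{1,\sigma_1}\cdots v_{n,\sigma_n}$. Then $v_\sigma^*v_\sigma=h_n$ and $\norm{h_n}=1$. For fixed $n$, the sets $R(v_\sigma)$ are pairwise disjoint, since the bisection carrying a common initial segment acts injectively on units. It follows that, for words $\sigma,\tau,\tau'$ of equal length and a non-empty word $\omega$,
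\begin{equation}\label{units}
(v_\sigma v_\tau^*)\,v_{\tau'\omega}=\delta_{\tau,\tau'}\,v_{\sigma\omega}.
\end{equation}

\begin{lem}\label{dichotomy}
If some simple module or irreducible $^*$-representation $\E$ is not atomic, there is a Glimm sequence.
\end{lem}

\begin{proof}
Let $I$ be the annihilator of $\E$ in $\mathfrak A$, a proper closed ideal, and let $a\in\mathfrak A\setminus I$ be positive. The ideal $\{\phi\in C_0(U)\mid\phi a\in I\}$ consists of the functions vanishing on a non-empty closed set $Z$. If $Z=\{u\}$, then $0\ne a\E\subset\E_u$, which is excluded. So there are $\phi_0,\phi_1\ge0$ with disjoint supports such that $\phi_0a,\phi_1a\notin I$.

By irreducibility, $y=\phi_1a\,n\,a\phi_0$ acts non-trivially for some $n\in\cN$. Then $y^*y\notin I$, because $y\in\overline{y\,C^*(y^*y)}$. Choose $t>0$ with $a'=(y^*y-t)_+\notin I$, and put
$$
v_1=y\,\max\{y^*y,t\}^{-1/2},\qquad h=v_1^*v_1=\min\{y^*y/t,1\},\qquad v_0=h^{1/2}.
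$$
These are non-zero contractions, with $ha'=a'$ and $v_i\in\overline{\phi_ia\B}$. In particular $R(v_0)\cap R(v_1)=\emptyset$. Repeat the construction with $a'$ in place of $a$. The next pair lies in $\overline{a'\B}$, so $h$ acts on it as the identity. Continuing in this way gives a Glimm sequence.
\end{proof}

\begin{lem}\label{glimm}
If there is a Glimm sequence, then $\B$ is not symmetric and it has an irreducible $^*$-representation which is not atomic.
\end{lem}

\begin{proof}
Put $n_k=5(2^k-1)$, so that $n_k=2n_{k-1}+5$. Split words of length $n_k$ into three blocks, of lengths $n_{k-1}$, $n_{k-1}$ and $5$, and let $\mathbf 0$ denote any block of zeros. Define
$$
f_k=\sum_{|\sigma|=n_{k-1}}\ \sum_{|\iota|=5}v_{\mathbf 0\sigma\iota}\,v_{\sigma\mathbf 0\mathbf 0}^*,\qquad a=\sum_{k\ge1}2^{-k}f_k.
$$
Disjointness of the sets $R(v_\tau)$ gives $\norm{f_k}_\rr\le1$ and $\norm{f_k}_\s\le32$. Hence $\rho(a^*a)\le32$.

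Put $w_1=f_1$ and $w_k=w_{k-1}f_kw_{k-1}$. We claim that $w_kv_{\mathbf 0\omega}=\sum_{|\sigma|=n_k}v_{\sigma\omega}$ for every non-empty $\omega$. This is clear for $k=1$. By induction and \eqref{units}, the three factors of $w_k$ act successively as
$$
v_{\mathbf 0\mathbf 0\mathbf 0\omega}\ \mapsto\ \sum_\sigma v_{\sigma\mathbf 0\mathbf 0\omega}\ \mapsto\ \sum_{\sigma,\iota}v_{\mathbf 0\sigma\iota\omega}\ \mapsto\ \sum_{\tau,\sigma,\iota}v_{\tau\sigma\iota\omega},
$$
which proves the claim.

Let $a_K$ be the $K$-th partial sum of $a$, with $K\ge k$, and let $n>n_K$. The elements $f_1,\dots,f_K$ act on the family $(v_\sigma)_{|\sigma|=n}$ by non-negative matrices. As before, $w_k$ occurs in $a_K^{2^k-1}$ with coefficient at least $4^{-2^k}$. So
$$
a_K^{2^k-1}v_{\mathbf 0}=\sum_{|\sigma|=n}c_\sigma v_\sigma,\qquad c_\sigma\ge0,\qquad\sum_\sigma c_\sigma\ge4^{-2^k}32^{2^k-1}.
$$
At a unit $u$ with $\norm{h_n(u)}=1$, this section has column sum $\sum c_\sigma$. Letting first $K$ and then $k$ tend to infinity, we get $\rho(a)\ge8$. Since $64>32$, the algebra $\B$ is not symmetric.

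For the second assertion put $t_n=2^{-n/2}\sum_{|\sigma|=n}v_\sigma$ and $g_n=t_nt_n^*$. Then $t_n^*t_n=h_n$ and $g_ng_{n+1}=g_{n+1}$. In the enveloping $C^*$-algebra, $g_n$ is positive of norm one. The sets of states taking the value $1$ on $g_n$ form a decreasing sequence of non-empty compact faces. An extreme point of their intersection is a pure state. It gives an irreducible representation $\E$ with a unit vector $\xi$ fixed by every $g_n$.

If $\eta\in\E_u$, Lemma \ref{local} shows that $v_\sigma^*\eta=0$ unless $u\in R(v_\sigma)$. Hence
$$
|\ip\xi\eta|=|\ip{t_n^*\xi}{t_n^*\eta}|\le2^{-n/2}\norm\eta\quad\text{for all }n.
$$
The closed span of the spaces $\E_u$ is therefore an invariant subspace orthogonal to $\xi$, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{etale}}

\begin{proof}
Suppose that $\B$ is symmetric. Lemmas \ref{dichotomy} and \ref{glimm} give (a). For (b), which should be compared with \cite[Prop.\,4.2]{AO}, put $\sH=\Xi_u^u$. The sections vanishing on $(\Xi_u\cup\Xi^u)\setminus\sH$ form a closed $^*$-subalgebra of $\B$. Restriction is a $^*$-morphism from it to $\ell^1(\sH\vv\C)$. Absolutely convergent sums of lifts show that this morphism is onto, and (b) follows.

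Conversely, assume (a) and (b), and let $\E$ be a simple module. By Lemma \ref{glimm} there is no Glimm sequence, so by Lemma \ref{dichotomy} some $\E_u$ is non-zero. By Lemma \ref{local}, $\ell^1(\sH\vv\C)$ acts on $\E_u$, where $\sH=\Xi_u^u$. Let $0\ne\eta\in\E_u$. When $0\le\phi\le1$, $\phi(u)=1$ and $\supp\phi$ shrinks to $u$,
$$
\phi\Phi\eta=\sum_{x\in\Xi_u}\phi(\rr(x))\Phi(x)\eta\ \longrightarrow\ (\Phi|_\sH)\eta.
$$
So $(\Phi|_\sH)\eta$ depends only on the vector $\Phi\eta$, and equals it when $\Phi\eta\in\E_u$. Since $\B\eta=\E$, the $\ell^1(\sH\vv\C)$-module $\E_u$ is simple. By (b) it embeds in a $^*$-representation. Put
$$
[\Phi\eta,\Psi\eta]=\big\langle(\Psi^*\Phi)|_\sH\,\eta,\eta\big\rangle.
$$
This is a well-defined, non-zero, invariant Hermitian form on $\E$. For compactly supported $\Phi$,
$$
(\Phi^*\Phi)|_\sH=\sum_{v\in U}\ \sum_{x,y\in\Xi^v\cap\Xi_u}\Phi(x)^*\Phi(y),
$$
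so the form is positive, by Lemma \ref{matrix} and density. Lemma \ref{leptin} shows that $\B$ is symmetric.
\end{proof}

\begin{ex}\label{weyl}
We show that (a) is not necessary for non-\'etale groupoids, even for line bundles. On $L^2(\R)$ consider the operators
$$
[W(x,y)\xi](t)=e^{2\pi iy(t-x/2)}\xi(t-x),\qquad(M\xi)(t)=e^{\pi it^2}\xi(t).
$$
The products $W(z)M^n$ form a projective representation of a unimodular group $\G=\R^2\rtimes\Z$, and so define a Fell line bundle over $\G$. Let $\G$ act on $\T$ through $\Z$, by an irrational rotation. Pull the bundle back to $\Xi=\G\ltimes\T$, and let $\B$ be its Hahn algebra.

Integration in $z$ identifies $\B$ with a convolution algebra of compact-operator-valued functions on the rotation groupoid $\Z\ltimes\T$. For Schwartz functions $\xi,\eta$, the operator $\ip\cdot\eta\xi$ in degree $n$ has coefficient function $z\mapsto\ip\xi{W(z)M^n\eta}$. Such functions span a dense subspace of $L^1(\R^2)$. Let $\qq\in\B$ be the constant function in degree zero whose value is the projection onto $g(t)=2^{1/4}e^{-\pi t^2}$. It follows that $\B\qq\B$ has dense span in $\B$. The corner $\qq\B\qq$ is the scalar Hahn algebra of $\Z\ltimes\T$ with the weight
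$$
\int_{\R^2}|\ip g{W(z)M^ng}|\,dz=2\,(1+n^2/4)^{1/4}.
$$

Restriction to one dense orbit embeds this corner as a closed $^*$-subalgebra of the algebra of matrices over $\Z$ whose row and column sums, weighted by $(1+|i-j|)^{1/2}$, are bounded. That algebra is symmetric and inverse-closed in $\mathbb B(\ell^2(\Z))$ \cite{Ba,GL}. For $x\in\B\qq$, the element $x^*x$ acts positively on $\ell^2(\Z)\otimes g$. So it has non-negative spectrum and is positive in the corner. By Lemma \ref{corner}, $\B$ is symmetric. Yet its natural irreducible representation on $L^2(\T)\otimes L^2(\R)$ gives measure zero to every orbit.
\end{ex}

\section{The case of locally compact groups}

\subsection{Cocompact subgroups}

\begin{thm}\label{cocompact}
Let $\sH$ be a closed subgroup of a second countable locally compact group $\G$. Suppose that $\G/\sH$ is compact and has an invariant probability measure; this holds if $\,\sH$ is normal and cocompact. If $\,\sH$ is symmetric (respectively rigidly symmetric, hypersymmetric), so is $\G$.
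\end{thm}

\begin{proof}
Let $\C$ be a Fell bundle over $\G$. Pull it back to the transitive groupoid $\Xi=\G\ltimes\G/\sH$, and let $\delta$ be the pull-back of the modular function $\Delta$ of $\G$. Since $\G/\sH$ is compact, the sections depending only on the group variable give an isometric $^*$-embedding of $L^1(\G\vv\C)\cong\Ha_\Delta(\G\vv\C)$ in $\Ha_\delta(\Xi\vv\C)$.

The isotropy groups are the conjugates of $\sH$. Because there is an invariant measure, $\Delta$ restricts to their modular functions. By \eqref{modular}, the isotropy algebras are therefore $L^1(g\sH g^{-1}\vv\C)$, $g\in\G$. By Proposition \ref{transitive}, $L^1(\G\vv\C)$ is symmetric whenever all of these are. This proves the three assertions.
\end{proof}

The invariant measure cannot be omitted: the non-symmetric group ${\rm SL}_2(\R)$ contains the symmetric $ax+b$ group as a cocompact subgroup.

\subsection{Rigid symmetry and hypersymmetry}

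Leptin \cite{Le2} proved that the $ax+b$ group is symmetric. The classical argument with rank-one projections also works with coefficients.

\begin{prop}\label{axb}
The $ax+b$ group $\G=\R\rtimes\R_+$ is rigidly symmetric but not hypersymmetric.
\end{prop}

\begin{proof}
As recalled in \cite{FJM}, an action of $\G$ with non-symmetric $L^1$-algebra is given in \cite{FL}. It remains to show that $\fL=L^1(\G,\A)$ is symmetric for every unital $C^*$-algebra $\A$ with the trivial action.

Consider the representations $[\pi_\pm(b,a)\xi](t)=e^{\pm ibt}\xi(at)$ on $L^2(\R_+,dt/t)$. If $\widehat f$ denotes the Fourier transform in $b$, the operator $\pi_\pm(f)$ has kernel $(t/t')\widehat f(\pm t,t'/t)$. So $(\pi_+\oplus\pi_-)\otimes{\rm id}$ is faithful on $\fL$. Let $\mathcal D_\pm\subset L^1(\G)$ consist of the $f$ with $\widehat f\in\Cc^\infty(\pm\R_+\times\R_+)$. This space is annihilated by $\pi_\mp$. Under $\pi_\pm$ it corresponds to the space of kernels $\Cc^\infty(\R_+^2)$, and convergence of kernels as test functions implies convergence in $L^1(\G)$.

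Choose $p_\pm\in\mathcal D_\pm$ corresponding to a rank-one orthogonal projection, and put $\qq_\pm=p_\pm\otimes1$. Faithfulness shows that $\qq_\pm$ is a self-adjoint idempotent and that $\qq_\pm\fL\qq_\pm=p_\pm\otimes\A\cong\A$. For $x\in\fL\qq_\pm$, the same representation shows that $x^*x$ corresponds to a positive element of $\A$. By Lemma \ref{corner}, the closed ideals $\J_\pm$ generated by $\qq_\pm$ are symmetric. They contain $\mathcal D_\pm\otimes\A$, because finite-rank kernels are dense among test functions.

The functions with Fourier transform in $\Cc^\infty(\R\setminus\{0\})$ are dense in $\{f\in L^1(\R)\mid\int f=0\}$. Hence $\J_++\J_-$ is dense in the kernel of the quotient map $\fL\to L^1(\R_+,\A)$. A simple $\fL$-module annihilated by both ideals is thus a module over $L^1(\R_+,\A)$, which is symmetric because abelian groups are rigidly symmetric \cite{Po}. By Lemma \ref{leptin}, every simple $\fL$-module is unitarizable, and $\fL$ is symmetric.
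\end{proof}

\end{document}
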